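\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MSO}{\textup{\textsf{MSO}}}
\newcommand{\Learn}{\textup{\textsc{MSO-Consistent-Learn}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}

\title{Learning Monadic Second-Order Logic\\ on Graphs of Bounded Clique-Width: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Bergerem, Grohe, and Runde (CSL 2025) proved that, on graphs of bounded clique-width, an \MSO-definable hypothesis consistent with $m$ labeled tuples can be found in time polynomial in $m$ and quadratic in the number of vertices. We give a short proof of this theorem from the classical translation of \MSO{} into tree automata.

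A single pass over the clique-width expression, with tables of constant size, selects $\bigO(m)$ vertices among which the parameters of the hypothesis can always be chosen. Exhaustive search does the rest. The argument also improves the bound: the running time is linear in the size of the expression, and the exponent of $m$ is $\ell+1$ for hypotheses with $\ell$ parameters.
\end{abstract}

\section{Introduction}

In the logical approach to supervised learning of Grohe and Tur\'an~\cite{GT}, the objects to be classified are $k$-tuples of elements of a background structure, here a labeled graph $G$. A \emph{hypothesis} consists of a formula $\phi(\bar x,\bar y)$ and a tuple $\bar w\in V(G)^\ell$ of \emph{parameters}. It classifies $\bar v\in V(G)^k$ as positive if $G\models\phi(\bar v,\bar w)$, and as negative otherwise. A learner sees a \emph{training sequence} of $m$ tuples, each marked $+$ or $-$, and looks for a \emph{consistent} hypothesis, one that reproduces all the marks.

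When $\phi$ ranges over the formulas of monadic second-order logic (\MSO) of quantifier rank at most $q$, this task is called \Learn. The number of formulas is bounded, so the difficulty lies in the $|V(G)|^\ell$ choices for $\bar w$. For $k=1$, the training sequence can be written into the graph as two extra labels, after which model-checking methods apply. For $k\geq 2$, it is an arbitrary relation, and adding it to the graph may destroy the graph's tree-like structure. The main theorem of van Bergerem, Grohe, and Runde overcomes this obstacle.

\begin{theorem}[\cite{BGR}]\label{thm:bgr}
For some function $g\colon\NN^5\to\NN$, the problem \Learn{} with $m$ examples on $\Lambda$-labeled graphs $G$ of clique-width at most $c$ is solvable in time
\[
\bigO\bigl((m+1)^{g(c,|\Lambda|,q,k,\ell)}\,|V(G)|^2\bigr).
\]
\end{theorem}

As in~\cite{BGR}, the graph is given by a $c$-expression whose size, for fixed $c$, is linear in $|V(G)|$. Remark~\ref{rem:input} shows that this convention can be dropped.

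\paragraph*{Our Contributions}
We give a simpler proof of Theorem~\ref{thm:bgr}, which yields the following stronger bound.

\begin{theorem}\label{thm:main}
For some computable function $f\colon\NN^5\to\NN$, the problem \Learn{} with $m$ examples on a $\Lambda$-labeled graph given by a $c$-expression $\Xi$ is solvable in time
\[
f(c,|\Lambda|,q,k,\ell)\cdot(m+1)^{\ell+1}\cdot|\Xi|.
\]
\end{theorem}

The idea is that only $\bigO(m)$ vertices need to be tried as parameters.

\begin{example}
Let $G$ be a path, and let $\phi(x_1,x_2,y)$ say that $y$ lies between $x_1$ and $x_2$ at even distance from $x_1$. Deleting the at most $2m$ vertices that occur in the examples leaves at most $2m+1$ segments. As $y$ moves within a segment, the classification of the examples depends only on the parity of its position. It is therefore enough to try the deleted vertices and up to two vertices from each segment.
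\end{example}

In general, the examples cut the expression into $\bigO(m)$ pieces. The role of the parity is taken by the map from states to states that a tree automaton computes while crossing a piece. There are boundedly many such maps, and we keep one choice of parameters for each.

The proof in~\cite{BGR} follows all examples at once. At each node of the expression, it computes the realizable $m$-tuples of \MSO{} types, using composition rules for such tuples. To show that there are only polynomially many, it combines a bound on the VC dimension from~\cite{GT}, the Sauer--Shelah Lemma, and a lemma on matrices. This gives a decision procedure, from which the parameters are extracted by self-reduction. Our proof needs none of these steps. Its tables have constant size, and the examples are tested one at a time, at the very end. The only theorem it imports is the translation of \MSO{} into tree automata, which takes the place of the Feferman--Vaught Theorem in~\cite{BGR}.

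\paragraph*{Related Work}
The closest earlier argument is due to Paszke and Pilipczuk~\cite{PP}. Sharpening~\cite{GT}, they show that on graphs of bounded clique-width, a fixed formula with $\ell$ parameters defines only $\bigO(|A|^\ell)$ relations on a nonempty vertex set $A$. We take from their proof the idea of cutting the tree at $A$ and its lowest common ancestors, and of describing each piece by a state transformation. Lemmas~\ref{lem:zones} and~\ref{lem:exchange} are a version of this idea, proved here in full. Inserting their bound into~\cite{BGR} would shorten the counting step, but the computation with $m$-tuples of types would remain. Our contribution is to use the pieces for selecting parameters, which removes that computation together with the need to count its states.

For $k=1$, learning algorithms for \MSO{} were given on strings by Grohe, L\"oding, and Ritzert~\cite{GLR} and on trees by Grienenberger and Ritzert~\cite{GR}. The latter paper also learns quantifier-free formulas by searching a small \emph{sufficient set} of nodes, and we borrow this plan and its name. Storing one witness per table entry is a standard device~\cite{CMR}, which~\cite{BGR} uses for $k=1$. In a different setting, Benedikt and Mansutti~\cite{BM} recently combined tuples of automaton states with finite VC dimension to fit examples over automatic structures.

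\section{Preliminaries}

Running times refer to the usual random-access machine, in which a node of the input fits into one word. In a rooted tree, every node counts as lying below itself.

\subsection{Clique-Width}

We use the definitions of~\cite{BGR}. A \emph{$\Lambda$-labeled graph} is a finite simple graph in which every vertex carries a subset of the finite set $\Lambda$ of labels. Let $\Gamma\supseteq\Lambda$ be a set of $c$ labels. A \emph{$c$-expression} over $\Gamma$ builds a labeled graph from one-vertex labeled graphs by binary disjoint union and the following unary operators, for distinct $P,P'\in\Gamma$:
\begin{itemize}
\item $\eta_{P,P'}$ joins every vertex carrying $P$ to every other vertex carrying $P'$;
\item $\rho_{P,P'}$ replaces the label $P$ by $P'$ everywhere;
\item $\delta_P$ discards the label $P$.
\end{itemize}
A labeled graph has \emph{clique-width} at most $c$ if some $c$-expression builds it. We regard an expression $\Xi$ as a rooted tree with $|\Xi|$ nodes whose leaves are the vertices of the graph. The children of an inner node $t$ are written $t_1,\dots,t_d$, where $d\in\{1,2\}$.

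\subsection{Monadic Second-Order Logic}

Formulas of \MSO{} speak about equality, adjacency, and labels, and they quantify over vertices and sets of vertices. In $\phi(\bar x,\bar y)$, the free variables are among the \emph{instance variables} $x_1,\dots,x_k$ and the \emph{parameter variables} $y_1,\dots,y_\ell$. By the usual normal form, one can compute from $\Lambda,q,k,\ell$ a finite list $\Phi$ of such formulas of quantifier rank at most $q$ that represents all of them up to logical equivalence.

\subsection{Tree Automata}

An \emph{automaton} for expressions over $\Gamma$ has a finite set $Q$ of states, some of which are accepting. At a leaf $t$, it provides a state $\iota_t(X)$ for every set $X$ of instance and parameter variables. At an inner node $t$, it provides a function $\tau_t\colon Q^d\to Q$. Here $\iota_t$ depends only on the labels of $t$, and $\tau_t$ only on the operator at $t$. Its \emph{run} on the assignment $\bar x\mapsto\bar v$, $\bar y\mapsto\bar w$ is given by
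\[
r_t(\bar v,\bar w):=
\begin{cases}
\iota_t(\text{the set of variables assigned to }t)&\text{if $t$ is a leaf,}\\
\tau_t\bigl(r_{t_1}(\bar v,\bar w),\dots,r_{t_d}(\bar v,\bar w)\bigr)&\text{otherwise.}
\end{cases}
\]
The run \emph{accepts} if its state at the root is accepting.

We use the theorem of Doner~\cite{Doner} and of Thatcher and Wright~\cite{TW}: from an \MSO{} formula $\psi$ about binary trees over a finite alphabet, one can compute a deterministic bottom-up automaton that reads a tree, each node marked with the free variables assigned to it, and accepts exactly if $\psi$ holds. The following consequence is well known (see~\cite{CMR}). We include the proof because our expressions allow several labels per vertex.

\begin{lemma}\label{lem:automaton}
From $\Gamma$ and $\phi(\bar x,\bar y)$, one can compute an automaton such that, on every expression over $\Gamma$ for a $\Lambda$-labeled graph $G$, the run on $(\bar v,\bar w)$ accepts if and only if $G\models\phi(\bar v,\bar w)$.
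\end{lemma}

\begin{proof}
On the path from a leaf $v$ to the root, each operator changes the label set of $v$ by a fixed rule. So ``$v$ carries $P$ at its ancestor $t$'' is \MSO-definable in the tree: guess one set of nodes for each label, and check the rules along the path. The labels of $v$ in $G$ are those it carries at the root. Two distinct leaves are adjacent in $G$ exactly if, at some common ancestor with an operator $\eta_{P,P'}$, one carries $P$ and the other carries $P'$. Substitute these definitions into $\phi$, restrict the quantifiers of $\phi$ to leaves, and apply the theorem above.
\end{proof}

\section{Consistent Learning in Higher Dimensions}

The problem we have to solve is the following.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\Learn\\[1ex]
\textbf{Instance:} a $\Lambda$-labeled graph $G$, numbers $q,k,\ell\in\NN$, and examples
$(\bar v_1,\lambda_1),\dots,(\bar v_m,\lambda_m)\in V(G)^k\times\{+,-\}$\\
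\textbf{Parameter:} $|\Lambda|+q+k+\ell$\\
\textbf{Problem:} Find an \MSO{} formula $\phi(\bar x,\bar y)$ of quantifier rank at most $q$ and a tuple $\bar w\in V(G)^\ell$ such that $G\models\phi(\bar v_i,\bar w)\Leftrightarrow\lambda_i={+}$ for all $i$, or report that there are none.
\end{minipage}}
\end{center}

Fix a formula $\phi(\bar x,\bar y)$ and a set $A\subseteq V(G)$. Two tuples $\bar w,\bar w'\in V(G)^\ell$ are \emph{equivalent} if
\[
G\models\phi(\bar v,\bar w)\iff G\models\phi(\bar v,\bar w')\qquad\text{for all }\bar v\in A^k.
\]
A set $W\subseteq V(G)$ is \emph{sufficient} for $\phi$ and $A$ if $W^\ell$ meets every equivalence class.

\begin{theorem}\label{thm:sufficient}
Given a $c$-expression $\Xi$ for $G$, an \MSO{} formula $\phi(\bar x,\bar y)$, and $A\subseteq V(G)$, one can compute a sufficient set of size $\bigO(|A|+1)$ in time $\bigO(|\Xi|)$. The hidden constants depend only on $c,k,\ell,\phi$ and are computable.
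\end{theorem}

The results stated in the introduction follow by exhaustive search.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bgr}]
Let $A$ be the set of the at most $km$ vertices that occur in the examples. For each $\phi\in\Phi$, compute a sufficient set $W$ by Theorem~\ref{thm:sufficient}. Test every $\bar w\in W^\ell$ on every example by running the automaton of Lemma~\ref{lem:automaton}. Return the first consistent pair $(\phi,\bar w)$, and reject if none turns up. This is correct because equivalent tuples classify the examples in the same way. For each formula, we perform $m|W|^\ell=\bigO((m+1)^{\ell+1})$ runs, each in time $\bigO(|\Xi|)$. This proves Theorem~\ref{thm:main}.

In Theorem~\ref{thm:bgr}, the case $m=0$ is trivial, as every hypothesis is consistent. For $m\geq1$, a factor $C$ depending only on $c,|\Lambda|,q,k,\ell$ is at most $(m+1)^{\lceil\log_2C\rceil}$ and can be absorbed into $g$.
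\end{proof}

It remains to prove Theorem~\ref{thm:sufficient}. We fix $\Xi$, $\phi$, $A$, and the automaton for $\phi$.

\subsection{Splitting the Expression into Zones}

Call a node \emph{active} if some leaf of $A$ lies below it. An \emph{anchor} is a leaf in $A$ or a node with two active children. A \emph{top} is the root or a child of an anchor.

The \emph{zone} $Z_t$ of a node $t$ is the set of leaves $v$ below $t$ such that the path from $v$ to $t$, including both ends, contains no anchor. Thus an anchor has an empty zone, any other leaf $t$ has the zone $\{t\}$, and the zone of any other inner node is the disjoint union of the zones of its children.

For an active node $t$, let $a(t)$ be the highest anchor below $t$. That is, $a(t)=t$ if $t$ is an anchor, and otherwise $a(t)=a(t')$ for the unique active child $t'$ of $t$. By the definition of zones, no leaf of $Z_t$ lies below $a(t)$.

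\begin{lemma}\label{lem:zones}
There are at most $2|A|+1$ tops, and every vertex outside $A$ lies in the zone of a top.
\end{lemma}

\begin{proof}
The active nodes, if there are any, form a tree with $|A|$ leaves. So at most $|A|$ anchors are inner nodes, and each of them has two children. For the second claim, climb from the given vertex until the first top is reached. The path contains no anchor.
\end{proof}

\subsection{Compositionality}

A \emph{placement in} a set $Z\subseteq V(G)$ is a partial function $\alpha$ from $\{y_1,\dots,y_\ell\}$ to $Z$. We treat tuples in $V(G)^\ell$ as placements that are defined everywhere. For a node $t$, we write $\alpha|t$ for the restriction of $\alpha$ to the variables that it maps into $Z_t$.

The \emph{effect} of a placement $\alpha$ in $Z_t$ is the function $e_t^\alpha\colon Q\to Q$ defined by
\begin{equation}\label{eq:effect}
e_t^\alpha(p):=
\begin{cases}
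p&\text{if $t$ is an anchor,}\\
\iota_t(\dom\alpha)&\text{if $t$ is any other leaf,}\\
\tau_t\bigl(e_{t_1}^{\alpha|t_1}(p),\dots,e_{t_d}^{\alpha|t_d}(p)\bigr)&\text{if $t$ is any other inner node.}
\end{cases}
\end{equation}
It describes how the state at $t$ results from the state at $a(t)$, and it is constant if $t$ is inactive. The \emph{signature} of $\alpha$ at $t$ is the pair $(\dom\alpha,e_t^\alpha)$. There are at most $b:=2^\ell\,|Q|^{|Q|}$ signatures.

\begin{lemma}\label{lem:exchange}
Let $\bar w\in V(G)^\ell$, let $t$ be a node, and let $\alpha$ be a placement in $Z_t$ with the same signature at $t$ as $\bar w|t$. Then the tuple $\bar w'$ obtained from $\bar w$ by overwriting $\bar w|t$ with $\alpha$ is equivalent to $\bar w$.
\end{lemma}

\begin{proof}
Fix $\bar v\in A^k$. We first show, for every $\bar u\in V(G)^\ell$ and by induction on the node $s$, that
\begin{equation}\label{eq:run}
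r_s(\bar v,\bar u)=e_s^{\bar u|s}(p),\qquad\text{where }
\begin{cases}
p=r_{a(s)}(\bar v,\bar u)&\text{if $s$ is active,}\\
p\in Q\text{ is arbitrary}&\text{otherwise.}
\end{cases}
\end{equation}
If $s$ is an anchor, then $a(s)=s$ and the effect is the identity. If $s$ is any other leaf, then $s\notin A$, so no instance variable is assigned to $s$, and both sides equal $\iota_s(\dom(\bar u|s))$. If $s$ is any other inner node, then it has at most one active child, and such a child $s'$ satisfies $a(s')=a(s)$. Hence the induction hypothesis holds for all children with the same $p$, and applying $\tau_s$ gives~\eqref{eq:run}.

Now compare the runs on $(\bar v,\bar w)$ and $(\bar v,\bar w')$. They agree at all leaves outside $Z_t$. If $t$ is active, they therefore agree at $a(t)$. Since $\bar w'|t=\alpha$ has the same effect as $\bar w|t$, equation~\eqref{eq:run} shows that they agree at $t$, whether or not $t$ is active. As they also agree at all leaves that are not below $t$, they agree at the root.
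\end{proof}

\subsection{Computing a Sufficient Set}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Number the vertices, and compare placements with the same domain lexicographically. Working upwards from the leaves, we compute a table $R_t$ of placements in $Z_t$ for every node $t$. We first list the \emph{candidates} at $t$.
\begin{description}
\item[Case 1: $t$ is an anchor.] The only candidate is the empty placement.
\item[Case 2: $t$ is any other leaf.] The candidates are the $2^\ell$ placements in $\{t\}$.
\item[Case 3: $t$ is any other inner node.] The candidates are the unions $\alpha_1\cup\dots\cup\alpha_d$ of placements $\alpha_i\in R_{t_i}$ with disjoint domains.
\end{description}
For each signature that occurs, we put the least candidate with this signature into $R_t$ and store the signature with it. The output is
\[
W:=A\cup\{\alpha(y)\mid t\text{ is a top},\ \alpha\in R_t,\ y\in\dom\alpha\}.
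\]

Each table has at most $b$ entries, so each node has at most $b^2$ candidates. In Case~3, a union $\alpha$ satisfies $\alpha|t_i=\alpha_i$, so~\eqref{eq:effect} gives its effect from the stored ones. The algorithm thus spends constant time per node. By Lemma~\ref{lem:zones}, we have $|W|\leq|A|+(2|A|+1)\,b\,\ell$.

To see that $W$ is sufficient, let $\bar w$ be the least tuple of an equivalence class. We claim that $\bar w|t\in R_t$ for every node $t$, and argue by induction. First, $\bar w|t$ is a candidate at $t$. This is clear in Cases~1 and~2, and in Case~3 it is the union of the placements $\bar w|t_i\in R_{t_i}$. If it were discarded, there would be a smaller candidate $\alpha$ with the same signature. Overwriting $\bar w|t$ with $\alpha$ would give a smaller tuple, which is equivalent to $\bar w$ by Lemma~\ref{lem:exchange}. This contradicts the choice of $\bar w$ and proves the claim.

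By Lemma~\ref{lem:zones}, every entry of $\bar w$ outside $A$ lies in $Z_t$ for some top $t$. It is then a value of $\bar w|t\in R_t$. Hence $\bar w\in W^\ell$.
\end{proof}

\begin{remark}\label{rem:input}
The bound of Theorem~\ref{thm:bgr} holds even if $G$ is given without an expression. In a $c$-expression, two leaves that carry the same labels at a common ancestor $t$ have the same neighbors among the leaves not below $t$. So $G$ has rank-width at most $2^c$. For an $n$-vertex graph of rank-width at most $h$, Fomin and Korhonen~\cite{FK}, using a construction of Oum and Seymour~\cite{OS}, compute a $(2^{2h+1}-1)$-expression in time $2^{2^{\bigO(h)}}n^2$. Add the labels from $\Lambda$ at its leaves, and discard all other labels at its root. For fixed $c$, the result has size $\bigO(n^2)$, and Theorem~\ref{thm:main} gives the claimed bound.
\end{remark}

\section{Conclusion}

On graphs of bounded clique-width, consistent learning of \MSO{} in any dimension reduces to one finite-state pass over the expression, followed by a search among $\bigO(m)$ vertices. The sufficient set does not depend on the marks $+$ and $-$. Within the same time, the search can therefore return a hypothesis with the fewest training errors when no consistent one exists.

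The algorithm also works when the formula is prescribed and only the parameters are sought. That variant is $\mathsf{W}[1]$-hard with respect to $\ell$, already for $k=2$, bounded quantifier rank, and bounded clique-width~\cite[Section~7]{BGR}. For it, the dependence of the exponent on $\ell$ cannot be removed unless $\mathsf{FPT}=\mathsf{W}[1]$, whereas our bound shows that $c$, $|\Lambda|$, $q$, and $k$ need not enter the exponent at all.

\end{document}
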